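\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{$\Delta$-Springer varieties for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $\Delta$-Springer varieties for every nilpotent orbit of the symplectic and orthogonal groups. This answers a question of Griffin, Levinson, and Woo in all classical types. The hyperoctahedral group acts on the cohomology of these varieties, and we obtain the graded representation by skewing the cohomology of one larger Springer fiber. We deduce a Springer correspondence for skew and induced representations. For hook shapes in type C we present the integral cohomology ring. In particular, the type B generalized coinvariant algebras of Chan and Rhoades are cohomology rings of projective varieties.
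\end{abstract}

\maketitle

\section{Introduction}

In this article, we extend the theory of \textbf{$\Delta$-Springer varieties} from type A to types B, C, and D. The resulting family contains all Springer fibers of these types. We determine the dimension of each member, its cohomology as a graded representation of the hyperoctahedral group, and its top cohomology group. The zero orbit gives a compact geometric model for the type B analogue of the ring appearing in the Delta Conjecture at $t=0$.

\subsection{Background and context}

The Delta Conjecture of Haglund, Remmel, and Wilson~\cite{HRW} concerns the symmetric function $\Delta'_{e_{k-1}}e_n$. Haglund, Rhoades, and Shimozono~\cite{HRS} found a quotient $R_{n,k}$ of a polynomial ring whose graded character is its value at $t=0$, up to a sign twist and a reversal of the grading. Pawlowski and Rhoades~\cite{PR} realized $R_{n,k}$ as the cohomology of a smooth open variety. Griffin, Levinson, and Woo~\cite{GLW} then realized it by a projective variety, one of a family $Y_{n,\la,s}$ that also contains the type A Springer fibers. They presented the cohomology rings of this family and identified the top cohomology groups. Gillespie and Griffin~\cite{GG} recognized these varieties among those of Borho and MacPherson~\cite{BM} and derived a skewing formula for their characters.

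Griffin, Levinson, and Woo asked whether their varieties exist in other Lie types, or at least in the classical ones~\cite[\S8]{GLW}. Algebra indicates what an answer should contain. Let $W_n$ be the group of signed permutations of $x_1,\dots,x_n$, and write $e_d(x^2)=e_d(x_1^2,\dots,x_n^2)$. Chan and Rhoades~\cite{CR} introduced the quotients
\begin{equation}\label{eq:CR}
\bQ[x_1,\dots,x_n]\big/\big\langle x_1^s,\dots,x_n^s,\ e_n(x^2),\dots,e_{n-k+1}(x^2)\big\rangle
\end{equation}
for $s=2k$ and $s=2k+1$. For $s=2k+1$ this is a graded form of the action of $W_n$ on the $k$-dimensional cones of its Coxeter fan. Its Hilbert series, reversed, is that of the fermionic degree $n-k$ part of the type B superspace coinvariant ring, by Bhattacharya's proof~\cite{Bh} of a conjecture of Sagan and Swanson~\cite{SS}.

\subsection{Results of this paper}

Fix a type $\X\in\{B,C,D\}$, and let $\la$ be the Jordan type of a nilpotent element of $\mathfrak{so}_{2k+1}$, $\mathfrak{sp}_{2k}$, or $\mathfrak{so}_{2k}$, respectively. Call a positive integer $s$ \textbf{admissible} if $s\geq\ell(\la)$ and, in types B and D, $s\equiv|\la|\pmod 2$. For such an $s$ and for $n\geq k$, put
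\[
m=n-k,\qquad a=\lceil s/2\rceil,\qquad b=\lfloor s/2\rfloor .
\]
Let $z$ be a nilpotent operator of Jordan type $\la+(m^s)$ on a vector space $E$. Its restriction to $U=z^mE$ has type $\la$. Give $U$ a nondegenerate bilinear form of type $\X$ for which $z$ is skew-adjoint. The \textbf{$\Delta$-Springer variety of type $\X$} is
\begin{equation}\label{eq:def}
Y^\X_{n,\la,s}=\left\{0=V_0\subset V_1\subset\dots\subset V_n\subseteq E\ \middle|\
\begin{aligned}&\dim V_i=i,\quad zV_i\subseteq V_{i-1},\\ &V_n\text{ contains a maximal isotropic subspace of }U\end{aligned}\right\}.
\end{equation}
For $n=k$ it is the Springer fiber $\cB^\la$. In type D we use the full orthogonal group, so that $\cB^\la$ consists of two copies of the usual fiber. The type A definition asks instead that $V_n$ contain all of $U$. On any variety of flags we write $x_i=-c_1(V_i/V_{i-1})$.

Our main result computes the cohomology of all of these varieties. Let $S^{(\alpha,\beta)}$ denote the Specht module of a hyperoctahedral group indexed by a pair of partitions or skew shapes. Define a bipartition of $n'=m(2s-1)$ by
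\begin{equation}\label{eq:rho}
\rho=\begin{cases}\big(((2m)^{a-1},m),\ ((2m)^b)\big)&\text{if $s$ is odd},\\
\big(((2m)^a),\ ((2m)^{b-1},m)\big)&\text{if $s$ is even.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:skew}
Let $\hat\la=\la+((4m)^s)$. There are isomorphisms, compatible with multiplication by $x_1,\dots,x_n$,
\[
H^i(Y^\X_{n,\la,s};\bQ)\cong\Hom_{W_{n'}}\big(S^\rho,\ H^{i+2m(s-1)^2}(\cB^{\hat\la};\bQ)\big),
\]
where $W_n\times W_{n'}\subseteq W_{n+n'}$ acts by the Springer action in type $\X$. In particular, $H^*(Y^\X_{n,\la,s};\bQ)$ vanishes in odd degrees and is a graded $W_n$-module. For $n=k$ it is the Springer representation.
\end{theorem}

The next result generalizes the Springer correspondence for the classical groups. It includes the representations attached to nontrivial local systems.

\begin{theorem}\label{thm:top}
The variety $Y^\X_{n,\la,s}$ has dimension $d=\dim\cB^\la+m(s-1)$. Write the top cohomology group of $\cB^\la$ as $H^{\mathrm{top}}(\cB^\la;\bQ)=\bigoplus_{(\alpha,\beta)\in\Sigma_\la}S^{(\alpha,\beta)}$. Then
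\[
H^{2d}(Y^\X_{n,\la,s};\bQ)\cong\bigoplus_{(\alpha,\beta)\in\Sigma_\la}
\begin{cases}S^{((\alpha+(m^a))/(m^{a-1}),\ \beta)}&\text{if $s$ is odd},\\
S^{(\alpha,\ (\beta+(m^b))/(m^{b-1}))}&\text{if $s$ is even.}\end{cases}
\]
For $s>\ell(\la)$ this module is $\Ind_{W_k\times W_m}^{W_n}\big(H^{\mathrm{top}}(\cB^\la;\bQ)\otimes\chi^{s-1}\big)$, where $\chi$ is the product of the signs of a signed permutation.
\end{theorem}

The ordered set partitions of type A are replaced by signed words.

\begin{theorem}\label{thm:perm}
Pad $\la$ with zeros to $s$ parts. Suppose that these parts are $\mu_1,\mu_1,\dots,\mu_b,\mu_b$ together with, if $s$ is odd, one more part equal to $2\mu_0$ or $2\mu_0+1$. Then $H^*(Y^\X_{n,\la,s};\bQ)$ is the permutation representation of $W_n$ on the words in $\{0,\pm1,\dots,\pm b\}^n$ having at least $\mu_i$ letters of absolute value $i$ for each $i$. The letter $0$ is omitted if $s$ is even.
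\end{theorem}

Finally, we obtain presentations that include the rings of Chan and Rhoades.

\begin{theorem}\label{thm:ring}
Let $\la=(2j,1^{2k-2j})$ with $0\leq j\leq k$. Then, as graded rings,
\[
H^*(Y^C_{n,\la,s};\bZ)\cong\frac{\bZ[x_1,\dots,x_n]}{\big\langle x_i^s\ (i\leq n),\ \ e_d(x^2)\ (d>n-k),\ \ \prod_{i\in T}x_i\ (|T|>n-j)\big\rangle}.
\]
Moreover, for odd $s\geq2k+1$, the ring $H^*(Y^B_{n,(1^{2k+1}),s};\bQ)$ is the quotient~\eqref{eq:CR}. Over $\bQ$, both isomorphisms are $W_n$-equivariant.
\end{theorem}

The idea of using Borho--MacPherson theory comes from~\cite{GG}. To apply it, we express the isotropy condition in~\eqref{eq:def} by a nilpotent orbit closure in a larger group, and we prove that this closure is rationally smooth at the relevant points. The latter statement is closely related to the rectangular symmetry of Slodowy slices studied by Henderson and Licata~\cite{HL} and by Li~\cite{Li}. We give a direct proof using Hermitian matrices of power series.

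Our answer to the question in~\cite{GLW} covers the classical types only, and we say nothing about $t\neq0$. We also do not present the cohomology ring for general $\la$, where the classes $x_i$ need not generate it (Example~\ref{ex:22}).

\subsection{Structure of the paper}

Section~\ref{sec:back} collects the results that we quote. In Section~\ref{sec:BM}, we identify $Y^\X_{n,\la,s}$ with a Borho--MacPherson variety. Section~\ref{sec:smooth} establishes rational smoothness. We prove Theorems~\ref{thm:skew}--\ref{thm:perm} in Section~\ref{sec:rep} and Theorem~\ref{thm:ring} in Section~\ref{sec:ring}. Section~\ref{sec:future} contains open questions.

\section{Background}\label{sec:back}

Cohomology has rational coefficients unless we indicate otherwise.

\subsection{Nilpotent orbits and Springer fibers}

Put $\delta=1$ in type B and $\delta=0$ otherwise. Put $\epsilon=-1$ in type C and $\epsilon=1$ otherwise. A \textbf{space of type $\X$} has dimension $2k+\delta$ and a nondegenerate form with $\langle v,u\rangle=\epsilon\langle u,v\rangle$. The orbits $O_\la$ of its full isometry group on skew-adjoint nilpotent operators are classified by Jordan type, and their closures are ordered by dominance. The partitions that occur, said to be \textbf{of type $\X$}, are those whose odd parts (type C) or even parts (types B and D) have even multiplicity. The \textbf{$\X$-collapse} of a partition is the largest partition of type $\X$ that it dominates. See~\cite{CM}.

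The \textbf{Springer fiber} $\cB^\la$ consists of the isotropic flags $V_1\subset\dots\subset V_k$ stable under a fixed element of $O_\la$. Its odd cohomology vanishes~\cite{DLP}. We normalize the Springer action so that $H^*(\cB^\la)$ is a module over $\bQ[x_1,\dots,x_k]\rtimes W_k$ in which $1$ is invariant. In type D this module is induced from the usual one. The action comes from an action on the Springer sheaf, whose invariant summand is the constant sheaf of the nilpotent cone~\cite{BM}. If $O_\la$ contains a regular nilpotent element of a Levi subalgebra with Weyl group $W_L$, then by~\cite{Lu04}
\begin{equation}\label{eq:AL}
H^*(\cB^\la)\cong\Ind_{W_L}^{W_k}\bQ.
\end{equation}

\subsection{The Springer correspondence}

We label Specht modules so that $S^{((k),\emptyset)}$ is trivial and $S^{(\emptyset,(k))}=\chi$. The Frobenius characteristic of $S^{(\alpha,\beta)}$ is $s_\alpha(\mathbf y)s_\beta(\mathbf y')$, in two alphabets $\mathbf y$ and $\mathbf y'$. Applying $\Hom_{W_{n'}}(S^{(\gamma,\eta)},-)$ to $S^{(\alpha,\beta)}$ gives $S^{(\alpha/\gamma,\beta/\eta)}$, which is zero unless $\gamma\subseteq\alpha$ and $\eta\subseteq\beta$.

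Let $s$ be admissible for $\la$. Among the numbers $\la_i+s-i$, where $1\leq i\leq s$, there are $a$ of one parity and $b$ of the other. In each class, halve the numbers, round down, and subtract the staircase $(\dots,2,1,0)$. This gives a bipartition $\rho_\la=(\alpha,\beta)$. Here $\alpha$ comes from the larger class if $s$ is odd, and from the odd numbers if $s$ is even in type C. In type D we order the pair so that $|\alpha|\geq|\beta|$.

The \textbf{symbol} of a bipartition with $\ell(\alpha)\leq a$ and $\ell(\beta)\leq b$ is the multiset
\[
\{\alpha_i+2(a-i)+\sigma\mid i\leq a\}\cup\{\beta_i+2(b-i)+\tau\mid i\leq b\}.
\]
Here $(\sigma,\tau)=(0,0)$ in types B and D. In type C it is $(0,1)$ for odd $s$ and $(1,0)$ for even $s$. These are the entries of Lusztig's symbol, except that in the last case we have dropped its fixed entry $0$ and subtracted $1$ from the others.

\begin{theorem}[Shoji~\cite{Sh}, Lusztig~\cite{Lu84}; see {\cite[\S13.3]{Ca}}]\label{thm:SC}
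The module $H^{\mathrm{top}}(\cB^\la)$ is multiplicity free. Its set of constituents $\Sigma_\la$ consists of the bipartitions with $\ell(\alpha)\leq a$ and $\ell(\beta)\leq b$ having the same symbol as $\rho_\la$. The constituent $\rho_\la=(\alpha,\beta)$ corresponds to the trivial local system and lies in the image of $\bQ[x_1,\dots,x_k]$. Moreover,
\begin{equation}\label{eq:dim}
\dim\cB^\la=\sum_i(2i-2)\alpha_i+\sum_i(2i-1)\beta_i .
\end{equation}
\end{theorem}

\subsection{Borho--MacPherson varieties}

A variety is \textbf{rationally smooth} if its intersection cohomology sheaf is locally a shifted constant sheaf of rank one. This property passes in both directions along smooth surjections, and it passes to quotients by finite groups.

Let $\hat U$ be a space of type $\X$ of dimension $2(n+n')+\delta$, with a skew-adjoint nilpotent operator $z$ of type $\hat\la$. Let $\nu\vdash2n'+\delta$ be a partition of type $\X$, having an odd part if $\X=D$. Let $\cP^{\hat\la}_\nu$ be the variety of $z$-stable isotropic flags $V_1\subset\dots\subset V_n$ for which the operator induced on $V_n^\perp/V_n$ lies in $\overline O_\nu$.

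\begin{theorem}[Borho--MacPherson~{\cite[\S3]{BM}}]\label{thm:BM}
Suppose that $\overline O_\nu$ is rationally smooth at every operator arising from a point of $\cP^{\hat\la}_\nu$. Then
\[
H^i(\cP^{\hat\la}_\nu)\cong\Hom_{W_{n'}}\big(S^{\rho_\nu},H^{i+2\dim\cB^\nu}(\cB^{\hat\la})\big).
\]
\end{theorem}

In type D this follows from the statement for the special orthogonal group by Mackey's formula, since $S^{\rho_\nu}$ stays irreducible on the type D Weyl group.

The isomorphism identifies an isotypic part of the pushforward of the constant sheaf of $\cB^{\hat\la}$ with the pullback of the intersection cohomology sheaf of $\overline O_\nu$. It therefore commutes with $x_1,\dots,x_n$. It sends $1$ to a homomorphism with values in polynomials in $x_{n+1},\dots,x_{n+n'}$, because by Theorem~\ref{thm:SC} such a homomorphism gives a nonzero section of that sheaf in its lowest degree. Hence $W_n$ fixes $1$, and
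\begin{equation}\label{eq:equiv}
\bQ[x_1,\dots,x_n]\to H^*(\cP^{\hat\la}_\nu)\quad\text{is $W_n$-equivariant.}
\end{equation}

\subsection{The tower of stable flags}

Let $\cO=\bC[[z]]$, $\cK=\bC((z))$, and $I=(\cK/\cO)^s$. The quotient of $I$ by a finite-dimensional submodule is again isomorphic to $I$. Let $\mathcal T_n$ be the variety of flags of submodules $V_1\subset\dots\subset V_n\subset I$ with $\dim V_i=i$. This is the variety $Y_{n,\emptyset,s}$ of~\cite[\S4]{GLW}. It is an iterated $\bP^{s-1}$-bundle, and
\begin{equation}\label{eq:tower}
H^*(\mathcal T_n;\bZ)=\bZ[x_1,\dots,x_n]/\langle x_1^s,\dots,x_n^s\rangle .
\end{equation}

\section{The $\Delta$-Springer variety as a Borho--MacPherson variety}\label{sec:BM}

In this section, we realize $Y=Y^\X_{n,\la,s}$ as a variety of isotropic flags in a larger space. Identify $U$ with $\bigoplus_iz^{-\la_i}\cO/\cO\subset I$, and $E$ with $\{v\in I\mid z^mv\in U\}$.

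\begin{lemma}\label{lem:indep}
The variety $Y$ is the closed subvariety of $\mathcal T_n$ on which $V_n$ contains a maximal isotropic subspace of $U$. Up to isomorphism, it does not depend on the form chosen on $U$.
\end{lemma}

\begin{proof}
The condition is closed because the isotropic Grassmannian is projective. It forces $\dim V_n/(V_n\cap U)\leq m$, so $V_n\subseteq E$. Two forms on $U$ differ by a module automorphism, by the classification of orbits. This automorphism extends to the injective hull of $U$, which is a direct summand of $I$, and hence to $I$.
\end{proof}

Until the end of Section~\ref{sec:smooth}, assume that $m\geq1$ and put $c=4m$. Since $s$ is admissible, $\hat\la=\la+(c^s)$ is of type $\X$. Define
\begin{equation}\label{eq:nu}
\nu=\begin{cases}(c^{s-1},\,c-2m)&\text{in type C},\\
(c^{s-2},\,c-1,\,c-2m+1)&\text{in type D},\\
(c+1,\,c^{s-3},\,c-1,\,c-2m+1)&\text{in type B with }s\geq3,\end{cases}
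\end{equation}
and $\nu=(c-2m+1)$ in type B with $s=1$. Then $|\nu|=cs+\delta-2m=2n'+\delta$. For $s\geq2$, the partition $\nu$ is the $\X$-collapse of $(c+\delta,c^{s-2},c-2m)$. It follows that a skew-adjoint nilpotent operator $y$ on a space of dimension $|\nu|$, with at most $s$ Jordan blocks, satisfies
\begin{equation}\label{eq:closure}
y\in\overline O_\nu\iff\operatorname{rank}(y^c)\leq\delta .
\end{equation}

\begin{proposition}\label{prop:BM}
We have $Y\cong\cP^{\hat\la}_\nu$, compatibly with the tautological bundles. At every point, the operator induced on $V_n^\perp/V_n$ has at most $s$ Jordan blocks.
\end{proposition}

\begin{proof}
Identify $\hat U$, as a module, with $\{v\in I\mid z^cv\in U\}$. The second assertion holds because $V_n^\perp/V_n$ is a subquotient of $\hat U$.

We have $U=z^c\hat U$ and $U^\perp=\ker z^c$. Thus
\[
(z^cu,v)\coloneqq\langle u,v\rangle\qquad(u\in\hat U,\ v\in U)
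\]
defines a nondegenerate form on $U$. It is $\epsilon$-symmetric because $c$ is even, and $z$ is skew-adjoint for it. By Lemma~\ref{lem:indep}, we may use this form to define $Y$.

Let $V\subseteq\hat U$ be an isotropic submodule, and put $C=V\cap U$. Since $C^\perp=V^\perp+\ker z^c$, the orthogonal of $C$ in $U$ is $D=z^cV^\perp$. The rank of $(\,,)$ on $D$ is the rank of the form $\langle u,z^cv\rangle$ on $V^\perp$, which is the rank of $z^c$ on $V^\perp/V$.

On the other hand, $C$ contains a maximal isotropic subspace $M$ of $U$ exactly when $D$ is orthogonal to $M$. Such an $M$ exists if and only if $(\,,)$ has rank at most $\delta$ on $D$. This is clear for $\delta=0$. For $\delta=1$, the only additional case is that of a subspace $D$ spanned by its radical and a nonisotropic vector $v$. There we extend the radical to a maximal isotropic subspace of the orthogonal of $v$. By~\eqref{eq:closure}, an isotropic flag therefore lies in $Y$ if and only if it lies in $\cP^{\hat\la}_\nu$.

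It remains to show that every flag in $Y$ is isotropic in $\hat U$. Let $C=V_n\cap U$ have dimension $k+j$, and put $i=m-j$, so that $z^iV_n\subseteq C$. Since $C$ has an isotropic subspace of codimension $j$, the form $(\,,)$ has rank at most $2j$ on $C$. Hence $z^{2j}$ maps $C$ into its radical. Given $u,v\in V_n$, choose $u'\in I$ with $z^{c-i}u'=u$. Then $z^cu'=z^iu\in U$, so $u'\in\hat U$ and
\[
\langle u,v\rangle=\pm\langle u',z^{c-i}v\rangle=\pm\big(z^iu,\ z^{c-2i}z^iv\big).
\]
This vanishes because $c-2i\geq2j$.
\end{proof}

\section{Hermitian matrices and rational smoothness}\label{sec:smooth}

In this section, we verify the hypothesis of Theorem~\ref{thm:BM}. Let $Z\subseteq\overline O_\nu$ be the open subset of operators with at most $s$ Jordan blocks. We replace $Z$ by a space of Gram matrices, which we then compare with the entire nilpotent cone of a smaller group.

Call $h\in\mathrm{Mat}_s(\cK)$ \textbf{Hermitian} if $h(-z)^T=-\epsilon h(z)$. In that case
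\[
\langle u,v\rangle_h=\operatorname{Res}_{z=0}\,u(-z)^Th(z)v(z)
\]
is an $\epsilon$-symmetric form on $\cK^s$ for which $z$ is skew-adjoint. Its restriction to $\cO^s$ depends only on the polar part of $h$. Every such form on $\cO^s$ whose radical has finite codimension comes from a unique polar part. If the elementary divisors of $h$ are $z^{t_1},\dots,z^{t_s}$, the restriction has rank $\sum_i\max(0,-t_i)$.

Let $\cH^\delta_s$ be the variety of Hermitian matrices $h$ modulo $z^c$ whose polar part is $z^{-1}A$ with $\operatorname{rank}A\leq\delta$, and for which $\val\det h=2m-\delta$. The last condition does not depend on a lift of $h$, because $c>2m$. When we need a lift, we take the Laurent polynomial of degree less than $c$.

\begin{lemma}\label{lem:gram}
There is a variety with smooth surjections onto both $Z$ and $\cH^\delta_s$.
\end{lemma}

\begin{proof}
Let $U'$ be the space on which the elements of $Z$ act. Let $\tilde Z$ consist of the tuples $(y,v_1,\dots,v_s)$ such that $y\in Z$ and the $v_i$ generate $U'$ over $\bC[y]$. It is open in $Z\times(U')^s$ and surjects onto $Z$.

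A point of $\tilde Z$ gives a surjection $\cO^s\to U'$. Write the pullback of the form as $\langle\,,\rangle_{z^{-c}h}$, where $h$ is defined modulo $z^c$. By~\eqref{eq:closure}, the form $\langle\,,\rangle_h$ has rank at most $\delta$ on $\cO^s$. This is the stated condition on the polar part. The dimension of $U'$ gives $\sum_i\max(0,c-t_i)=cs+\delta-2m$, which is then equivalent to $\val\det h=2m-\delta$.

Conversely, the quotients of $\cO^s$ by the radicals of the forms $\langle\,,\rangle_{z^{-c}h}$ form a vector bundle on $\cH^\delta_s$ with a nondegenerate form. The variety $\tilde Z$ is its principal bundle of isometries with $U'$.
\end{proof}

\begin{lemma}\label{lem:zero}
For either value of $\epsilon$ and every $s\geq1$, the variety $\cH^0_s$ is rationally smooth.
\end{lemma}

\begin{proof}
For $h\in\cH^0_s$, the form $\langle\,,\rangle_h$ descends to a nondegenerate form on $h^{-1}\cO^s/\cO^s$. These spaces form a vector bundle of rank $2m$ with a skew-adjoint nilpotent operator $z$. Let $\pi:\tilde\cH\to\cH^0_s$ be the corresponding family of Springer fibers. The constant sheaf is an equivariant direct summand of the Springer sheaf. By proper base change, the constant sheaf of $\cH^0_s$ is a direct summand of $R\pi_*\bQ$.

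We claim that $\tilde\cH$ is smooth. A point of it is a matrix $h\in\cH^0_s$ together with a chain of lattices
\[
\cO^s=M_0\subset M_1\subset\dots\subset M_m,\qquad\dim M_i/M_{i-1}=1,
\]
such that $\langle M_m,M_m\rangle_h=0$. The chains are parametrized by the smooth variety $\mathcal T_m$. For a fixed chain, the vanishing says that the Gram matrix of $h$ in a basis of $M_m$ has entries in $\cO$. This is a linear condition on $h$ modulo $z^{2m}$.

Its codimension is always $ms$. Indeed, in a suitable basis, passing from $M_{i-1}$ to $M_i$ divides the first basis vector by $z$. The new Gram matrix is integral exactly when $z$ divides $h_{12},\dots,h_{1s}$ and $z^2$ divides $h_{11}$. These are $s$ conditions, since $h_{11}$ is an even or an odd power series. Once $M_m$ is isotropic we have $\val\det h\geq2m$, and equality is an open condition. Thus $\tilde\cH$ is open in a vector bundle over $\mathcal T_m$, which proves the claim.

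By the Decomposition Theorem~\cite{BBD}, the constant sheaf of $\cH^0_s$ is a sum of shifted simple perverse sheaves. On each connected component it is indecomposable, so it is a shift of the intersection cohomology sheaf.
\end{proof}

\begin{lemma}\label{lem:one}
For $\epsilon=1$, the variety $\cH^1_s$ is rationally smooth.
\end{lemma}

\begin{proof}
Consider the open subset of $\cH^0_{s+1}$ where the upper left entry, an odd power series, has valuation $1$. Scaling the first basis vector by an even unit $f$ multiplies this entry by $f^2$. This action is transitive on the possible entries, so the map to the entry is an \'etale locally trivial fibration. By Lemma~\ref{lem:zero}, its fiber over $z$ is rationally smooth.

The fiber consists of matrices
\[
\begin{pmatrix}z&-v(-z)^T\\ v(z)&h'\end{pmatrix},\qquad\text{with determinant }\ z\det\big(h'+z^{-1}v(z)v(-z)^T\big).
\]
Write $h'+z^{-1}v(z)v(-z)^T=z^{-1}v_0v_0^T+h''$, where $v_0=v(0)$ and $h''$ is integral. Using $h''$ as a coordinate in place of $h'$ shows that the fiber is the product of an affine space with
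\[
\{(v_0,\,h''\bmod z^c)\mid\val\det(z^{-1}v_0v_0^T+h'')=2m-1\}.
\]
The latter variety is therefore rationally smooth. The residue of a Hermitian matrix is symmetric, and the symmetric matrices of rank at most one form the quotient $\bC^s/\{\pm1\}$. Hence $\cH^1_s$ is the quotient of this variety by $v_0\mapsto-v_0$.
\end{proof}

Together, the three lemmas give the following.

\begin{proposition}\label{prop:smooth}
The orbit closure $\overline O_\nu$ is rationally smooth at every operator with at most $s$ Jordan blocks.
\end{proposition}

\section{The skewing formula and a generalization of the Springer correspondence}\label{sec:rep}

In this section, we prove the first three theorems. For $m=0$, Theorems~\ref{thm:skew} and~\ref{thm:top} are tautologies and Theorem~\ref{thm:perm} is~\eqref{eq:AL}. We therefore assume that $m\geq1$.

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
By Propositions~\ref{prop:BM} and~\ref{prop:smooth}, Theorem~\ref{thm:BM} applies. It remains to compute $\rho_\nu$ and $\dim\cB^\nu$.

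The bipartition attached to $\kappa=(c+\delta,c^{s-1})$ is the pair of rectangles $((2m)^a),((2m)^b)$. By~\eqref{eq:nu}, the set $\{\nu_i+s-i\}$ is obtained from $\{\kappa_i+s-i\}$ by lowering one element by $2m$. This element is the smallest even one in type C and the smallest odd one in types B and D. Thus the last row of one rectangle is shortened by $m$. With our conventions, it is the first rectangle for odd $s$ and the second for even $s$. Hence $\rho_\nu=\rho$, and~\eqref{eq:dim} gives
\[
\dim\cB^\nu=2m\binom s2-m(s-1)=m(s-1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of The Theorem~\ref{thm:top}]
The bipartition $\rho_{\hat\la}$ is obtained from $\rho_\la$ by adding $2m$ to each of its $a+b$ parts, including zeros. By~\eqref{eq:dim}, we have $\dim\cB^{\hat\la}=\dim\cB^\la+ms(s-1)$. Theorem~\ref{thm:skew} now shows that $H^i(Y)=0$ for $i>2d$ and that
\[
H^{2d}(Y)\cong\Hom_{W_{n'}}\big(S^\rho,H^{\mathrm{top}}(\cB^{\hat\la})\big).
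\]

We claim that the elements of $\Sigma_{\hat\la}$ containing $\rho$ are exactly the pairs
\begin{equation}\label{eq:shift}
\big(\alpha+((2m)^a),\ \beta+((2m)^b)\big),\qquad(\alpha,\beta)\in\Sigma_\la .
\end{equation}
These pairs contain $\rho$, and they lie in $\Sigma_{\hat\la}$ by Theorem~\ref{thm:SC}. Conversely, let $(\hat\alpha,\hat\beta)\in\Sigma_{\hat\la}$ contain $\rho$. Every entry of its symbol is at least $2m$. If $s$ is odd, then $\sigma=0$ gives $\hat\alpha_a\geq2m$, while containment of $\rho$ gives $\hat\beta\supseteq((2m)^b)$. If $s$ is even, then $\tau=0$ and the roles are exchanged. In both cases we may subtract $2m$ from every part, and the result has the symbol of $\rho_\la$. This proves the claim.

Skewing~\eqref{eq:shift} by $\rho$ gives translates of the shapes in the statement. In particular $H^{2d}(Y)\neq0$, so the projective variety $Y$ has dimension $d$.

Finally, let $s>\ell(\la)$. Theorem~\ref{thm:SC}, applied with $\ell(\la)$ in place of $s$ when $\la\neq\emptyset$, shows that $\alpha_a=0$ for odd $s$ and that $\beta_b=0$ for even $s$. The skew shape is then the disjoint union of a straight shape and a row of length $m$. This gives the induced module.
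\end{proof}

\begin{example}\label{ex:22}
In type C, let $\la=(2,2)$, $s=2$, and $n=3$. Since $\Sigma_\la=\{((1),(1)),\,(\emptyset,(2))\}$, the variety $Y$ is a surface with
\[
H^4(Y)\cong S^{((1),(2))}\oplus S^{(\emptyset,(3))},
\]
of dimension $4$. Two of its components make up the locus $\ker z\subseteq V_3$. On the other two, $V_3$ is generically cyclic and $V_2$ is a cyclic Lagrangian submodule of $U$. By~\eqref{eq:tower}, polynomials in the $x_i$ span at most three dimensions of $H^4(Y)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
First let $s$ be odd. An operator of type $\hat\la$ is regular in a Levi subalgebra with Weyl group $W_{\mu_0+2m}\times\prod_{i=1}^bS_{\mu_i+4m}$. By~\eqref{eq:AL}, the Frobenius characteristic of $H^*(\cB^{\hat\la})$ is the coefficient of $u_0^{\mu_0+2m}\prod_{i\geq1}u_i^{\mu_i+4m}$ in
\[
\Omega=\prod_{i=0}^b\prod_j\frac1{1-u_iy_j}\ \prod_{i=1}^b\prod_j\frac1{1-u_iy'_j}.
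\]
By the Cauchy identity, skewing by $\rho$ multiplies $\Omega$ by
\[
s_{((2m)^b,m)}(u_0,\dots,u_b)\,s_{((2m)^b)}(u_1,\dots,u_b)=u_0^{2m}(u_1\cdots u_b)^{4m}\,h_m(u_0^{-1},\dots,u_b^{-1}).
\]
By Theorem~\ref{thm:skew}, the Frobenius characteristic of $H^*(Y)$ is thus
\[
\sum_{\substack{\gamma_i\geq\mu_i\\ \gamma_0+\dots+\gamma_b=n}}h_{\gamma_0}(\mathbf y)\prod_{i=1}^bh_{\gamma_i}(\mathbf y,\mathbf y').
\]
The term indexed by $\gamma$ is the characteristic of the words with exactly $\gamma_i$ letters of absolute value $i$. For even $s$, the same calculation applies with $u_0$ omitted.
\end{proof}

\section{Hook shapes and the rings of Chan and Rhoades}\label{sec:ring}

In this section, we prove Theorem~\ref{thm:ring}. As in~\cite{GLW}, we check that the relations hold and that the $x_i$ generate, and then we compare ranks. The filtration used for the comparison goes back to Garsia and Procesi~\cite{GP}.

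\begin{lemma}\label{lem:rel}
For every type and every $\la$, we have $e_d(x^2)=0$ in $H^*(Y^\X_{n,\la,s};\bQ)$ for $d>m$.
\end{lemma}

\begin{proof}
Let $\tilde Y$ be a resolution of the variety of pairs $(V_\bullet,M)$ with $V_\bullet\in Y$ and $M\subseteq V_n$ maximal isotropic in $U$. The trivial bundle $U$ is filtered by $M$, $M^\perp/M$, and $M^*$. The middle term is zero or a self-dual line bundle, so $c(M)c(M^*)=1$ rationally. Therefore
\[
\prod_i(1-x_i^2)=c(V_n)\,c(V_n^*)=c(V_n/M)\,c((V_n/M)^*),
\]
and $V_n/M$ has rank $m$. This proves the relation on $\tilde Y$. Since $\mathcal T_n$ is smooth and $\tilde Y$ is a smooth projective variety surjecting onto $Y$, a class in $H^*(\mathcal T_n)$ that vanishes on $\tilde Y$ also vanishes on $Y$~\cite[Proposition~8.2.7]{De}.
\end{proof}

\subsection{Type C}

Let $F\subset I$ be a cyclic submodule of dimension $j$. Let $F'=F\oplus U_0$, where $U_0\subseteq\ker z$ has dimension $2i$, and give $F'/F$ a symplectic form. Let $Y(n,i,j)\subseteq\mathcal T_n$ be the locus where $V_n$ contains the preimage in $F'$ of a Lagrangian subspace of $F'/F$. Let $R(n,i,j)$ be the quotient ring in Theorem~\ref{thm:ring} with $k=i+j$. For $n<k$ the variety is empty and the ring is zero.

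\begin{lemma}
For $\la=(2j,1^{2i})$, we have $Y^C_{n,\la,s}=Y(n,i,j)$.
\end{lemma}

\begin{proof}
Write $U$ as the orthogonal sum of a Jordan block $U_1$ of size $2j$ and a subspace $U_0\subseteq\ker z$. Put $F=z^jU_1$, so that $F'=F^\perp$. A vector $v\in U\setminus F'$ has $U_1$-component $z^pg$, where $g$ generates $U_1$ and $p<j$. Then $\langle v,z^{2j-1-2p}v\rangle\neq0$. Hence every isotropic submodule lies in $F'$, and every coisotropic submodule contains $F$. A coisotropic subspace containing the isotropic subspace $F$ contains a Lagrangian subspace through $F$. Apply this to $V_n\cap U$.
\end{proof}

Put $\iota=\min(j,1)$. For $0\leq p<s$, define
\[
(i_p,j_p)=\begin{cases}(i,j-1)&\text{if }p<\iota,\\(i-1,j)&\text{if }\iota\leq p<\iota+2i,\\(i,j)&\text{if }p\geq\iota+2i.\end{cases}
\]

\begin{lemma}\label{lem:geom}
The group $H^*(Y(n,i,j);\bZ)$ is free, and $H^*(\mathcal T_n;\bZ)$ surjects onto it. For $n\geq1$, its rank is the sum over $p$ of the ranks for $Y(n-1,i_p,j_p)$.
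\end{lemma}

\begin{proof}
Project $\mathcal T_n$ to $V_1\in\bP(\ker z)$. Split this projective space into the three strata
\[
V_1\subseteq F,\qquad V_1\subseteq F'\text{ but }V_1\not\subseteq F,\qquad V_1\not\subseteq F'.
\]
Choose coordinates on $I$ so that $F$ lies in one summand. The subgroup of $\mathrm{GL}_s(\bC)$ preserving $F$, $F'$, and the form on $F'/F$ is transitive on each stratum. Hence both $Y(n,i,j)$ and its complement in $\mathcal T_n$ are fiber bundles over each stratum.

Identify $I/V_1$ with $I$. The three fibers of $Y(n,i,j)$ are then $Y(n-1,i,j-1)$, $Y(n-1,i-1,j)$, and $Y(n-1,i,j)$. For the second, we use that a coisotropic subspace containing a line contains a Lagrangian subspace through that line.

Pave $\bP(\ker z)$ by cells $\bC^p$ refining the strata. Over $\bC^p$ both bundles are topologically trivial, and the fiber of the first is $Y(n-1,i_p,j_p)$. By induction on $n$, the compactly supported cohomology groups of $Y(n,i,j)$ and of its complement are free and concentrated in even degrees, and the ranks add as claimed. The long exact sequence for the closed subset $Y(n,i,j)\subseteq\mathcal T_n$ gives surjectivity.
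\end{proof}

\begin{lemma}\label{lem:alg}
Let $R=R(n,i,j)$ with $n\geq1$. For $0\leq p<s$, the $\bZ[x_1,\dots,x_{n-1}]$-module $x_n^pR/x_n^{p+1}R$ is a quotient of $R(n-1,i_p,j_p)$.
\end{lemma}

\begin{proof}
We may assume that $n\geq k$. Write $e'_d=e_d(x_1^2,\dots,x_{n-1}^2)$. In $R$ we have
\begin{equation}\label{eq:erec}
e'_d=-x_n^2e'_{d-1}\qquad(d>n-k).
\end{equation}
Thus each subquotient is killed by the $e'_d$ with $d>n-k$. It is also killed by the $s$-th powers of the variables and by the products of more than $n-j$ distinct variables. This settles the case $p<\iota$.

A product of $n-j$ distinct variables among $x_1,\dots,x_{n-1}$ is killed by $x_n^\iota$, and for $j=0$ there is no such product. This settles the second case. Finally, iterating~\eqref{eq:erec} gives $x_n^{\iota+2i}e'_{n-k}=\pm x_n^\iota e'_{n-j}=0$. This is the one further relation needed in the third case.
\end{proof}

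\begin{proof}[Proof of Theorem~\ref{thm:ring} in type C]
The relations $x_i^s=0$ hold by~\eqref{eq:tower}. The relations $e_d(x^2)=0$ hold by Lemma~\ref{lem:rel}, since the cohomology has no torsion. The locus $F\subseteq V_n$ is the type A variety $Y_{n,(j),s}$. By~\cite[Theorem~1.1]{GLW}, every product of more than $n-j$ distinct variables vanishes on it.

We obtain a surjection $R(n,i,j)\to H^*(Y(n,i,j);\bZ)$. By Lemmas~\ref{lem:geom} and~\ref{lem:alg} and induction on $n$, the source is spanned by as many elements as the rank of the target, which is free. Hence the map is an isomorphism. It is equivariant by~\eqref{eq:equiv}.
\end{proof}

This proof also shows that the surjections in Lemma~\ref{lem:alg} are isomorphisms.

\subsection{Type B}

Let $R=R(n,k,0)\otimes\bQ$ be the ring~\eqref{eq:CR}, graded here with $\deg x_i=1$. For a $k$-element subset $T\subseteq\{1,\dots,n\}$, let $R_T$ be the quotient of $\bQ[x_1,\dots,x_n]$ by the $x_i^s$ with $i\notin T$ and by the positive degree symmetric polynomials in the $x_i^2$ with $i\in T$. For $i\in T$ we have $x_i^{2k}=0$ in $R_T$. Thus $R_T$ is a quotient of $R$. Both rings have top degree $k^2+m(s-1)$, where $R_T$ is one-dimensional.

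\begin{lemma}\label{lem:inj}
If $s>2k$, then $R\to\bigoplus_TR_T$ is injective.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that the socle of $R$ lies in top degree. Let $f$ be a nonzero homogeneous socle element, and choose $p$ maximal with $f\in x_n^pR$. By induction, the class of $f$ has top degree in $x_n^pR/x_n^{p+1}R$. This class is killed by multiplication by $x_n$, which maps isomorphically to the next subquotient unless $p=2k-1$ or $p=s-1$. In both of these cases, $\deg f=k^2+m(s-1)$.

The same two subquotients show, by Pascal's recurrence, that the top degree of $R$ has dimension $\binom nk$. The top degree of $R_T$ is spanned by a multiple of $\prod_{i\notin T}x_i^{s-1}$. This polynomial vanishes in $R_{T'}$ for $T'\neq T$, because $s-1\geq2k$. Hence the map is surjective, and therefore bijective, in top degree. Its kernel is an ideal that does not meet the socle, so it is zero.
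\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring} in type B]
Let $Y=Y^B_{n,(1^{2k+1}),s}$. Lemma~\ref{lem:rel} and~\eqref{eq:equiv} give a $W_n$-equivariant ring map $R\to H^*(Y)$.

Consider the subvariety of $Y$ on which $V_k$ is an isotropic subspace of $U$. It is an iterated $\bP^{s-1}$-bundle over the isotropic flag variety of $U$. By Borel's presentation, the projective bundle formula, and the relations $x_i^s=0$, its cohomology ring is $R_{\{1,\dots,k\}}$. The kernel of $R\to H^*(Y)$ therefore maps to zero in this ring. By equivariance it maps to zero in every $R_T$, so it vanishes by Lemma~\ref{lem:inj}.

Finally, Theorem~\ref{thm:perm} shows that $H^*(Y)$ and $H^*(Y^C_{n,(1^{2k}),s})\cong R$ have the same dimension.
\end{proof}

\section{Future Work}\label{sec:future}

We close with four questions. The first is raised by Example~\ref{ex:22}.

\begin{question}
Which classes must be added to the $x_i$ in order to generate $H^*(Y^\X_{n,\la,s})$, and what are the relations?
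\end{question}

Theorem~\ref{thm:top} counts the components of largest dimension. In type A there are no others.

\begin{question}
Is $Y^\X_{n,\la,s}$ always equidimensional? Does it always have an affine paving?
\end{question}

Our construction adds columns to a Jordan type, so it depends on having groups of the same type in arbitrarily large rank.

\begin{question}
Is there a replacement for this construction in the exceptional types?
\end{question}

The rings~\eqref{eq:CR} correspond to $t=0$ only.

\begin{question}
Does the isotropy condition in~\eqref{eq:def}, imposed on an affine Springer fiber, lead to a two-parameter Delta Conjecture for the hyperoctahedral group?
\end{question}

\end{document}
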